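\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\conv}{conv}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vl}{\mathbf{l}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vd}{\bm{\delta}}
\newcommand{\vxi}{\bm{\xi}}

\begin{document}
\title{The Optimal Parameter Dependence for MILPs with Small Treedepth}
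\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Brand, Kouteck\'y and Ordyniak showed that mixed integer linear programs (MILPs) can be solved in time $f(a,d)\poly(n)$, where $a$ is the largest coefficient of the constraint matrix and $d$ is the smaller of its primal and dual treedepth. We determine the best possible $f$ up to a constant factor in the exponent.

We solve MILP with $2^{\Oh((2a)^{2^{d-2}})}n^{1+o(1)}$ arithmetic operations. Under the Exponential Time Hypothesis, there is an absolute constant $\epsilon>0$ such that for no $d\ge 2$ is time $2^{\epsilon(2a)^{2^{d-2}}}\poly(n)$ possible. The lower bound holds for dual treedepth, where the dependence of pure integer programming on $a$ is polynomial. Continuous variables therefore cost a full exponential.

We also find the worst-case size of the denominators of optimal solutions. For fixed $d$ it is $\exp((\frac12+o(1))(2a)^{2^{d-2}})$, so the optimal $f$ is polynomial in this quantity. For primal treedepth, our algorithm extends to non-integral right-hand sides and bounds.
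\end{abstract}

\section{Introduction}

Integer linear programs (ILPs) are hard in general, but they become tractable when the constraint matrix has small entries and small treedepth~\cite{KLO,EHKKLO}. This class contains the $n$-fold, tree-fold, $2$-stage and multi-stage stochastic programs. In the \emph{primal graph} of a matrix $A$, the vertices are the columns, and two columns are adjacent if some row is non-zero in both. The \emph{dual graph} is the primal graph of $A^\intercal$. We denote their treedepths by $\td_P(A)$ and $\td_D(A)$.

We study the mixed problem
\begin{equation}\label{MILP}
\min\{\vc\vx \mid A\vx=\vb,\ \vl\le\vx\le\vu,\ \vx\in\Z^{n_\Z}\times\Q^{n_\Q}\},\tag{MILP}
\end{equation}
with integral $A,\vb,\vc,\vl,\vu$. Let $n$ be the total number of rows and columns of $A$. Throughout, $a\ge1$ and $d\ge2$ are integers with $\|A\|_\infty\le a$ and $\min\{\td_P(A),\td_D(A)\}\le d$.

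Brand, Kouteck\'y and Ordyniak~\cite{BKO} proved that \eqref{MILP} is fixed-parameter tractable in $a$ and $d$. They bound the denominators of an optimal solution, scale the continuous variables by a common denominator, and solve the resulting ILP. With the best ingredients we know of, this approach gives the following.
\begin{itemize}
\item For dual treedepth, a scaling factor $2^{\Oh(a)^{2^d}}$ suffices (see~\cite{KPW} and~\cite[Corollary 13]{Lig}). The algorithm of~\cite{CEHRW} then has a parameter dependence of the same form.
\item For primal treedepth, the scaling factor enters the triple-exponential algorithm of Klein and Reuter~\cite{KR} as a coefficient. The result is quadruple-exponential in $d$.
\end{itemize}
The known lower bounds come from pure ILP. Under the Exponential Time Hypothesis (ETH), they exclude $2^{2^{o(d)}}$ for dual treedepth~\cite{KPW} and $2^{2^{2^{o(d)}}}$ for primal treedepth~\cite{HKKLL}.

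We show that one computable quantity $\kappa=\kappa(a,d)$ governs the problem. It is essentially the logarithm of the least common multiple of the pivots that can arise at depth two, when variables are eliminated along a tree of height $d$ (Section~\ref{sec:pivots}). It satisfies
\begin{equation}\label{eq:kappa}
a^{2^{d-2}}\le\kappa\le(2a)^{2^{d-2}},\qquad\text{and}\qquad
\kappa\sim\frac{(2a)^{2^{d-2}}}{2\ln 2}\quad\text{for fixed $d$ and $a\to\infty$.}
\end{equation}
All constants hidden in $\Oh$-notation are absolute unless we say otherwise.

\begin{theorem}\label{thm:main}
\eqref{MILP} can be solved with $2^{\Oh(\kappa)}n^{1+o(1)}\le 2^{\Oh((2a)^{2^{d-2}})}n^{1+o(1)}$ arithmetic operations.
\end{theorem}

For primal treedepth this removes one level from the tower of exponentials. For dual treedepth it replaces the exponent by its fourth root. No further improvement is possible beyond the constant factor in the exponent.

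\begin{theorem}\label{thm:lower}
Assume the ETH. There is an absolute constant $\epsilon>0$ such that for no $d\ge2$ can the instances $I$ of \eqref{MILP} with $\td_D(A)\le d$ be solved in time $2^{\epsilon(2\|A\|_\infty)^{2^{d-2}}}\poly(|I|)$. Moreover, the instances with $\|A\|_\infty=1$ and $\td_D(A)=d$ cannot be solved in time $2^{2^{o(2^d)}}\poly(|I|)$.
\end{theorem}

The underlying reduction is tight for all pairs $(a,d)$ at once: it encodes a $3$-CNF formula with $\Omega(\kappa(a,d))$ clauses (Lemma~\ref{lem:reduction}). Pure ILP of dual treedepth $d$ needs only $(2a)^{2^{\Oh(d)}}n^{1+o(1)}$ operations, so the mixed problem is exponentially harder. This is already visible for $d=2$.

\begin{corollary}\label{cor:nfold}
For $n$-fold MILP with one linking row and (non-identical) blocks of size $1\times3$, the optimal dependence on $a$ is $2^{\Theta(a)}$ under the ETH. For $n$-fold ILP with the same matrices it is polynomial.
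\end{corollary}

The \emph{fractionality} of a feasible instance is the least $M$ such that some optimal solution has all denominators at most $M$. Let $\Phi_P(a,d)$ and $\Phi_D(a,d)$ be the largest fractionality of an instance with $\|A\|_\infty\le a$ and with $\td_P(A)\le d$ or $\td_D(A)\le d$, respectively. The second theorem of~\cite{BKO} says that both are finite. They turn out to be exponentially far apart.

\begin{theorem}\label{thm:frac}
We have $a^{2^d-1}\le\Phi_P(a,d)\le(2a)^{2^d-1}$ and $\log_2\Phi_D(a,d)=\kappa\pm\Oh(\kappa^{9/10})$. In particular, $\Phi_D(a,d)=\exp\big((\frac12+o(1))(2a)^{2^{d-2}}\big)$ for fixed $d$ and $a\to\infty$.
\end{theorem}

Thus the optimal parameter dependence of \eqref{MILP} is $\Phi_D(a,d)^{\Theta(1)}$. The estimates in~\cite{BKO} concern the entries of inverses of submatrices, and these are small in both cases. In the dual case, however, one coordinate of a solution can be a sum of many such entries with coprime denominators.

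\medskip
For primal treedepth we can also drop the assumption that the data are integral.

\begin{theorem}\label{thm:rational}
Let $\td_P(A)\le d$, and let $\vb,\vl,\vu$ be rational with at most $\nu$ distinct fractional parts, counting $0$. Then \eqref{MILP} can be solved with $2^{\Oh(\kappa)}\nu^{2^d-1}n^{1+o(1)}$ arithmetic operations.
\end{theorem}

With unrestricted fractional data, the primal case is $\mathsf{W[1]}$-hard and the dual case is $\mathsf{NP}$-hard for constant $a$ and $d$~\cite{BKLO}. So some dependence on $\nu$ is necessary, and Theorem~\ref{thm:rational} has no dual analogue.

One question remains open. Our hard instances have small \emph{dual} treedepth. This settles the parameterization by $\min\{\td_P,\td_D\}$ and by $\td_D$ alone. For $\td_P$ alone, Theorem~\ref{thm:main} has the same tower height as the lower bound of~\cite{HKKLL}, but we do not know whether the exponent $2^{d-2}$ is optimal.

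\subsection*{Related Work}
Brand, Kouteck\'y, Lassota and Ordyniak~\cite{BKLO} solve $2$-stage MILPs with fractional data in polynomial time for fixed parameters. The first version of their paper anticipates a multi-stage extension without proving it, and Theorem~\ref{thm:rational} provides one. Ligthart~\cite{Lig} studies dilations that give bounded-treedepth polyhedra the integer decomposition property, with applications that include structured MILPs. MILPs with few rows are treated in~\cite{BKLO,JOS}. Pure $4$-block ILP was recently shown to be fixed-parameter tractable~\cite{KLL,JOW}.

Our algorithms follow two schemes of Cslovjecsek et al. One is branching guided by the LP relaxation~\cite{CEPVW}. The other is dynamic programming around an optimum of the convexified problem~\cite{CEHRW}. The exchange arguments are in the style of~\cite{CGST,EW}, and Lemma~\ref{lem:round} resembles the sign-preserving rounding of Frank and Tardos~\cite{FT}.

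The lower bound also builds on known ideas. Chains of equations that generate large coefficients appear in~\cite{KPW,HKKLL}. Products of many small primes underlie the lower bounds for $2$-stage ILP~\cite{Klein,JKL}. Wojtczak~\cite{Woj} used prime denominators to show that \textsc{Subset Sum} with rational weights is strongly $\mathsf{NP}$-hard. His encoding multiplies several primes in one denominator, which would lose a constant power in the exponent. We avoid this loss by letting the objective choose between two denominators.

\section{Preliminaries}
Logarithms are binary. For reals, $\alpha\sqsubseteq\beta$ means that $\alpha$ lies between $0$ and $\beta$, and for vectors we apply this coordinatewise. A vector is \emph{on the grid $M$} if its entries lie in $\frac1M\Z$. A \emph{fibre} of a mixed program is a polytope obtained by fixing all its integer variables. A feasible instance has an optimum that is a vertex of a fibre. As in~\cite{CEHRW,CEPVW}, matrices are stored sparsely, and we count arithmetic operations, including rounding, at unit cost.

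\subsection{Treedepth and Known Algorithms}
A \emph{$\td$-decomposition} of a graph is a rooted forest $F$ on its vertices in which every edge of the graph joins a node to one of its ancestors. Roots have depth $1$, and the \emph{treedepth} is the least possible height. An optimal decomposition can be found in time $2^{\Oh(d^2)}n$~\cite{RRVS}. Different trees give independent subproblems, so we assume that $F$ is a tree. We write $F_v$ for the subtree rooted at $v$. If $v$ has depth $k$, then $\vx_{[v]}\in\R^k$ lists the entries of $\vx$ on the path from the root to $v$.

The \emph{Graver basis} of a matrix consists of the $\sqsubseteq$-minimal non-zero integer vectors in its kernel. It contains the \emph{circuits}, which are the primitive kernel vectors of minimal support. Every integer kernel vector $\vx$ is a sum of Graver elements $\vg\sqsubseteq\vx$. We use three published results.

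\begin{proposition}\label{prop:known}
Let $C$ be an integer matrix with $n$ rows and columns in total and $\|C\|_\infty\le\Delta$, where $\Delta\ge1$.
\begin{enumerate}
\item[(a)] If $\td_D(C)\le k$, then Graver elements of $C$ have $\ell_1$-norm at most $(2\Delta+1)^{2^k-1}$~\cite{KPW}.
\item[(b)] If $\td_D(C)\le k$, then an ILP with constraints $C\vx=\vb$, $\vl\le\vx\le\vu$ can be solved with $(2\Delta)^{2^{\Oh(k)}}n^{1+o(1)}$ operations~\cite{CEHRW}.
\item[(c)] If $\td_P(C)\le k$, then an LP with constraints $C\vx=\vb$, $\vx\ge\mathbf 0$ can be solved with $n\log^{\Oh(2^k)}n$ operations~\cite{CEPVW}.
\end{enumerate}
\end{proposition}
Slack variables raise $\td_P$ by at most one, so (c) also covers inequalities and bounds. Its running time is at most $2^{\Oh(4^k)}n^{1+o(1)}$.

\subsection{The Pivots and the Quantity $\kappa$}\label{sec:pivots}
For $\vh,\vh'\in\Z^k$, let $\vh\wedge\vh'\in\Z^{k-1}$ be the vector $h'_k\vh-h_k\vh'$ with its last entry, which is zero, removed. Define
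\[
H_d=[-a,a]^d\cap\Z^d,\qquad H_{k-1}=\{\vh\wedge\vh'\mid\vh,\vh'\in H_k\}.
\]
The \emph{pivots} at depth $k$ form the set $\Pi_k=\{|h_k| : \vh\in H_k,\ h_k\neq0\}$. We put
\[
\lambda_k=\lcm\Pi_k,\qquad L_k=\lambda_k\lambda_{k+1}\cdots\lambda_d,\qquad L_{d+1}=1,\qquad \kappa=1+\log\lambda_2 .
\]
Further, let $K_k=\frac12(2a)^{2^{d-k}}$ for all $k\ge1$, so that $K_d=a$ and $K_{k-1}=2K_k^2$. Let $R_d=a$ and $R_{k-1}=R_k^2+R_k$.

\begin{lemma}\label{lem:est}
\begin{enumerate}
\item[(a)] $H_k=-H_k$ and $[-R_k,R_k]^k\cap\Z^k\subseteq H_k\subseteq[-K_k,K_k]^k$. For $k\ge2$, deleting the last entry maps $H_k$ into $H_{k-1}$.
\item[(b)] $a^{2^{d-2}}\le R_2\le\kappa\le2K_2$.
\item[(c)] $K_3\le R_2^{4/5}\le\kappa^{4/5}$. Hence $\log L_3\le4\kappa^{4/5}$ and $(2a)^{2^d}\le(2\kappa)^8$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Symmetry and the upper bound follow by induction. An integer vector of $\ell_\infty$-norm at most $R_{k-1}$ can be written as
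\begin{equation}\label{eq:digits}
\vv+R_k\vv'=(\vv,-R_k)\wedge(\vv',1)\qquad\text{with }\|\vv\|_\infty,\|\vv'\|_\infty\le R_k,
\end{equation}
which gives the lower bound. Deleting the last entry is the map $\vh\mapsto\vh\wedge\ve_k$.

(b) Use (a) and the bounds $2^{m-1}\le\lcm(1,\dots,m)\le4^{m-1}$, which follow from~\cite{Nair,Hanson}.

(c) For $d=2$ we have $K_3=\sqrt{a/2}$ and $R_2=a$. For $d=3$ we have $K_3=a$ and $R_2=a^2+a$. For $d\ge4$ we have $K_3\le(4a^2)^{2^{d-4}}$ and $R_2\ge R_{d-2}^{2^{d-4}}$, so it suffices to check $4a^2\le R_{d-2}^{4/5}$. For $a=1$ and $a=2$ this reads $4\le6^{4/5}$ and $16\le42^{4/5}$. For $a\ge3$ it follows from $R_{d-2}\ge a^2(a+1)^2$. Finally, $\log L_3\le\sum_{k=3}^d2K_k\le4K_3$ and $(2a)^{2^d}=(2K_3)^8$.\qed
\end{proof}

By (c), $2^d=\Oh(\log2\kappa)$ and $K_1\le(2\kappa)^4$. So the sets $H_k$ can be computed in time $2^{\Oh(\log^22\kappa)}$. We will often use the consequences
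\begin{equation}\label{eq:negl}
L_2=2^{\Oh(\kappa)}\qquad\text{and}\qquad(2\kappa L_3)^{2^{\Oh(d)}}=2^{\Oh(\kappa)}.
\end{equation}
We can therefore afford any power $2^{\Oh(d)}$ of $L_3$, but only a constant power of $L_2$.

\section{Fractionality via Elimination along the Tree}

\subsection{Denominators of Vertices}
To cover fractional data as well, fix a set $\Theta\subseteq\Q/\Z$ of size $\nu$ that contains $0$. Let $\hat H_d=H_d\times\Theta$ and
\[
\hat H_{k-1}=\{(\vh\wedge\vh',\,h'_k\theta-h_k\theta')\mid(\vh,\theta),(\vh',\theta')\in\hat H_k\}.
\]
Then $|\hat H_k|\le((2a+1)^d\nu)^{2^{d-k}}$. By induction, $(\ve_j,0)\in\hat H_k$ for all $j\le k$. For integral data, $\Theta=\{0\}$ and $\hat H_k=H_k\times\{0\}$.

\begin{lemma}\label{lem:elim}
Let $C$ be an integer matrix of full column rank with $\|C\|_\infty\le a$, and let $F$ be a $\td$-decomposition of its primal graph of height at most $d$. Suppose that the entries of $C\vx$ lie in $\Theta$ modulo $1$. Then for every node $v$, of depth $k$ say, there is $(\vh,\theta)\in\hat H_k$ with $h_k\ne0$ and $\vh\vx_{[v]}\equiv\theta\pmod1$. The vector $\vh$ depends only on $C$, $F$ and $v$.
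\end{lemma}
\begin{proof}
For $k=d,\dots,1$ we maintain a system $S_k$ of equations satisfied by $\vx$. It involves only the variables of depth at most $k$ and has full column rank in them. Each equation is supported on a path starting at the root. Its coefficients along this path, padded with zeros to length $k$, together with its right-hand side modulo $1$, form an element of $\hat H_k$. We start with the rows of $C$.

Each equation of $S_k$ contains at most one variable of depth $k$. By full rank, each such variable $x_v$ occurs in some equation $E_v$, and $E_v$ proves the claim for $v$. Use $E_v$ to eliminate $x_v$ from the other equations by the operation $\wedge$, and then discard $E_v$. Equations without a variable of depth $k$ are kept, which amounts to combining them with $(\ve_k,0)$. This gives $S_{k-1}$. A kernel vector of $S_{k-1}$ extends through the equations $E_v$ to a kernel vector of $S_k$, so the rank is still full. All choices depend only on the coefficients.\qed
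\end{proof}

\begin{lemma}\label{lem:denom}
Let the data be integral.
\begin{enumerate}
\item[(a)] If $\td_P(A)\le d$, then every entry of a vertex of a fibre has denominator at most $K_1\cdots K_d$.
\item[(b)] Let the tree $F$ of height at most $d$ be a $\td$-decomposition of the dual graph, and let $B$ be an invertible submatrix of $A$. Then $B^{-1}$ is on the grid $qL_2$ for some $q\in\Pi_1$. If all rows of $B$ lie in the subtree of one child of the root, then $B^{-1}$ is on the grid $qL_3$ for some $q\in\Pi_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The vertex is the unique solution of the system formed by $A\vx=\vb$, the tight bounds, and the equations fixing the integer variables. Lemma~\ref{lem:elim} gives a pivot $q_v$ for each node $v$, such that $q_vx_v$ is an integer combination of $1$ and the values of the proper ancestors of $v$. By induction on the depth, $x_v\prod_uq_u\in\Z$, where $u$ ranges over the path from the root to $v$.

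(b) The $j$-th row $\vy$ of $B^{-1}$ solves $B^\intercal\vy=\ve_j$. Add a variable $y_u$ and the equation $y_u=0$ for each row $u$ of $A$ outside $B$. Lemma~\ref{lem:elim} applies to this system and $F$, and the pivots $q_u$ do not depend on $j$. As in (a), $y_v\prod_uq_u\in\Z$. Now $u$ need only range over the nodes of the path that are rows of $B$, since the other variables vanish. Both claims follow because $q_u$ divides $\lambda_k$ when $u$ has depth $k$.\qed
\end{proof}

At a vertex of a fibre, the continuous variables that are not at a bound equal $B^{-1}\vb'$ for an invertible submatrix $B$ and an integer vector $\vb'$. So Lemma~\ref{lem:denom} gives the upper bounds of Theorem~\ref{thm:frac}:
\begin{equation}\label{eq:fracupper}
\Phi_P(a,d)\le(2a)^{2^d-1},\qquad \Phi_D(a,d)\le K_1\lambda_2L_3=2^{\kappa+\Oh(\kappa^{4/5})}.
\end{equation}

\subsection{The Growth of $\kappa$}
The inequalities in~\eqref{eq:kappa} are Lemma~\ref{lem:est}(b). For the asymptotic formula we show that $H_k$ almost fills its box when $a$ is large.

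\begin{lemma}\label{lem:fill}
Fix $k\ge1$ and $0<\epsilon<1$. For all sufficiently large $R$, every $\vg\in\Z^k$ with $\|\vg\|_\infty\le(2-\epsilon)R^2$ equals $\vh\wedge\vh'$ for some $\vh,\vh'\in[-R,R]^{k+1}\cap\Z^{k+1}$.
\end{lemma}
\begin{proof}
Constants in this proof may depend on $k$ and $\epsilon$. Choose $0<\eta<\frac12$ with $\frac{1+\eta}{1-\eta}(1-\frac\epsilon2)+\eta\le1$. Choose an integer $s$ with $(2s+1)^{-k}>\cos^{2s}(\pi\eta)$, and let
\[
f(\vy)=\prod_{j=1}^k\cos^{2s}(\pi y_j)-\cos^{2s}(\pi\eta).
\]
This is a trigonometric polynomial with frequencies $\vm\in[-s,s]^k\cap\Z^k$. Its coefficients $\hat f(\vm)$ are non-negative, and $\hat f(\mathbf 0)>0$ because $\binom{2s}{s}4^{-s}\ge1/(2s+1)$. If $f(\vy)>0$, then $\vy$ is within $\ell_\infty$-distance $\eta$ of $\Z^k$.

There are $\Oh(1)$ non-zero numbers $\vm\vg$, each of size $\Oh(R^2)$. Each has at most two prime factors in $[(1-\eta)R,R]$. By the prime number theorem, some prime $p$ in this interval divides none of them. Let $J$ be the set of integers in $[(1-\eta)p,p-1]$. For $r\in J$, let $\bar r$ be its inverse modulo $p$, and put $\vy_r=(\bar r/p-1/(2p^2))\vg$.

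Expand $\sum_{r\in J}f(\vy_r)$ by frequencies. Those with $\vm\vg=0$ contribute at least $\hat f(\mathbf 0)|J|=\Omega(p)$. Every other frequency contributes $\Oh(\sqrt p\log p)$. This is Weil's bound for incomplete Kloosterman sums: $|\sum_{r\in J}e^{2\pi i\,t\bar r/p}|=\Oh(\sqrt p\log p)$ whenever $p\nmid t$ (see~\cite{IK}). Hence $f(\vy_r)>0$ for some $r\in J$.

For this $r$ there is an integer vector $\vv\equiv\bar r\vg\pmod p$ with $\|\vv-\vg/(2p)\|_\infty\le\eta p$. The vector $\vv'=(\vg-r\vv)/p$ is integral, and
\[
\vv'=\Big(2-\frac rp\Big)\frac{\vg}{2p}+\frac rp\Big(\frac{\vg}{2p}-\vv\Big).
\]
So both $\vv$ and $\vv'$ have norm at most $(1+\eta)\|\vg\|_\infty/(2p)+\eta p\le R$. Finally, $\vg=(\vv,-p)\wedge(\vv',r)$.\qed
\end{proof}

Fix $d$ and let $a\to\infty$. By downward induction and Lemma~\ref{lem:fill}, $H_k$ contains all integer vectors of norm at most $(1-o(1))K_k$. The prime number theorem then gives $\ln\lambda_2\sim K_2$, which completes the proof of~\eqref{eq:kappa}.

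\section{Algorithms for Bounded-Treedepth MILPs}
Theorem~\ref{thm:main} follows from the two subsections below, taking $\nu=1$ in the first.

\subsection{Primal Treedepth}
Let $F$ be a $\td$-decomposition of the primal graph. We treat the bounds as constraints, and attach each constraint to its deepest variable. A constraint attached to a node $u$ of depth $j$ restricts $\vh\vx_{[u]}$ to an interval, for some $\vh\in H_j$. The next lemma yields the proximity bound that we need.

\begin{lemma}\label{lem:round}
Let $v$ have depth $k$, and let $\vd$ be a real vector supported on $F_v$ with $|\delta_v|\ge2^{d-k}L_{k+1}$. Then there is an integer vector $\vg$ supported on $F_v$ such that $g_v=\operatorname{sign}(\delta_v)L_{k+1}$ and $\vh\vg_{[u]}\sqsubseteq\vh\vd_{[u]}$ for every $u\in F_v$, of depth $j$ say, and every $\vh\in H_j$.
\end{lemma}
\begin{proof}
We define $\vg$ from the top down, so that every $u\in F_v$ of depth $j$ satisfies
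\begin{equation}\label{eq:inv}
\vg_{[u]}\in L_{j+1}\Z^j\qquad\text{and}\qquad\vh\vg_{[u]}\sqsubseteq2^{j-d}\,\vh\vd_{[u]}\quad\text{for all }\vh\in H_j.
\end{equation}
For $u=v$ this holds because both vectors vanish above $v$.

Let $u\ne v$, and let $\bar\vg$ and $\bar\vd$ be the two vectors along the path to the parent of $u$. For $\vh\in H_j$ with $h_j\ne0$, let $\rho_\vh$ be the linear form on $\R^{j-1}$ defined by $\vh\cdot(\vy,t)=h_j(t-\rho_\vh(\vy))$. Put $\alpha_\vh=\delta_u-\rho_\vh(\bar\vd)$. Choose $\vh^*$ minimizing $|\alpha_{\vh^*}|$, and set $g_u=\rho_{\vh^*}(\bar\vg)$. Since $\bar\vg\in L_j\Z^{j-1}$ and $h^*_j$ divides $\lambda_j$, we have $g_u\in L_{j+1}\Z$.

Now take $\vh\in H_j$. If $h_j=0$, then \eqref{eq:inv} follows from the same statement for the parent and Lemma~\ref{lem:est}(a). Otherwise, $\rho_{\vh^*}-\rho_\vh$ is a scalar multiple of $\vh\wedge\vh^*\in H_{j-1}$. By \eqref{eq:inv} for the parent,
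\[
g_u-\rho_\vh(\bar\vg)=(\rho_{\vh^*}-\rho_\vh)(\bar\vg)\sqsubseteq2^{j-1-d}(\alpha_\vh-\alpha_{\vh^*})\sqsubseteq2^{j-d}\alpha_\vh .
\]
The last step uses $|\alpha_{\vh^*}|\le|\alpha_\vh|$. Multiplying by $h_j$ gives \eqref{eq:inv}.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:rational}]
Let $\Theta$ consist of $0$ and the fractional parts of the data. Call $\vx$ \emph{admissible at a node $u$} of depth $j$ if two conditions hold: $x_u$ is integral when required, and $\vh\vx_{[u]}\equiv\theta\pmod1$ for some $(\vh,\theta)\in\hat H_j$ with $h_j\ne0$. By Lemma~\ref{lem:elim}, an optimal vertex of a fibre is admissible at every node. Adding an integer vector preserves admissibility.

We solve the following subproblem recursively. We are given a node $v$ of depth $k$ and values for its proper ancestors. We seek a cheapest assignment to $F_v$ that is admissible on $F_v$ and satisfies the constraints attached to $F_v$. There are only finitely many such assignments.

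First compute an optimum $\bar\vx$ of the LP relaxation of the subproblem by Proposition~\ref{prop:known}(c). If there is none, the subproblem is infeasible. We claim that a feasible subproblem has an optimum $\vx$ with
\begin{equation}\label{eq:window}
|x_v-\bar x_v|<2^{d-k}L_{k+1}.
\end{equation}
Take an optimum that minimizes the left-hand side, and suppose that \eqref{eq:window} fails. Apply Lemma~\ref{lem:round} to $\vd=\vx-\bar\vx$. The value of each constraint at $\bar\vx+\vg$ and at $\vx-\vg$ lies between its values at $\bar\vx$ and $\vx$, so both points satisfy it. The optimality of $\bar\vx$ gives $\vc\vg\ge0$. Hence $\vx-\vg$ is an admissible optimum that is closer to $\bar\vx$ at $v$, a contradiction.

The algorithm tries all admissible values of $x_v$ that satisfy \eqref{eq:window}. For each, it checks the constraints attached to $v$ and recurses into the children of $v$ independently. There are at most $2^{d+1}K_kL_{k+1}|\hat H_k|$ such values. By \eqref{eq:negl}, the number of values tried at any one node during the whole run is at most
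\[
\prod_{k=1}^d2^{d+1}K_kL_{k+1}|\hat H_k|\le\big(2^{d+1}K_1L_3\big)^dL_2\big((2a+1)^d\nu\big)^{2^d-1}=2^{\Oh(\kappa)}\nu^{2^d-1}.
\]
This also bounds the number of LPs solved at the node. The sizes of the LPs of all nodes sum to $\Oh(dn)$, and the theorem follows.\qed
\end{proof}

\subsection{Dual Treedepth}
Scaling the whole program by $L_2$ and applying Proposition~\ref{prop:known}(b) would cost $L_2^{2^{\Oh(d)}}$, which is too much. We instead use the fine grid only in the root row, and much coarser grids below it.

Let $F$ be a $\td$-decomposition of the dual graph, with root row $\vw\vx=b_0$. Each child of the root defines a \emph{block}, which consists of the rows in its subtree and the columns that meet them. Every remaining column is a block without rows. Let $n_i$ be the size of block $i$, and let $X_i$ be the set of its mixed integer solutions, ignoring the root row. For $\vx\in X_i$, the products $\vw\vx$ and $\vc\vx$ refer to the corresponding parts of $\vw$ and $\vc$. Put
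\[
\MM=\{\lcm(q,q')L_3\mid q,q'\in\Pi_2\},\qquad M_0=K_2^4L_3,\qquad\Gamma=a(2aM_0+1)^{4^d}.
\]
By Lemma~\ref{lem:denom}(b), any two vertices of fibres of $X_i$ lie on a common grid $M\in\MM$. The least common multiple of two members of $\MM$ divides $L_2$ and is at most $M_0$. By \eqref{eq:negl}, $\Gamma=2^{\Oh(\kappa)}$.

\paragraph{Shrinking the bounds.}
The vertices of the LP relaxation are on the grid $L_1$. So an LP optimum $\bar\vx$ can be found by scaling $\vb,\vl,\vu$ by $L_1$ and solving an ILP with the same matrix $A$. We now follow~\cite{CGST}. If $\vx$ is an optimum of \eqref{MILP}, write $\vx-\bar\vx=\sum_j\alpha_j\vg_j$ with at most $n$ circuits $\vg_j$ in the orthant of $\vx-\bar\vx$ and $\alpha_j\ge0$. Let $\vg=\sum_j\lfloor\alpha_j\rfloor\vg_j$. Then $\bar\vx+\vg$ is feasible for the LP, so $\vc\vg\ge0$. Thus $\vx-\vg$ is an optimum within distance $n\Gamma$ of $\bar\vx$. We may therefore assume that $\|\vu-\vl\|_\infty\le2n\Gamma+2$, with the bounds still integral.

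\paragraph{Pairs of solutions.}
Call $\vx',\vx''\in X_i$ \emph{twins} if they agree on the integer variables. Let $M\le M_0$. After scaling the continuous variables by $M$, the pairs of points of $X_i$ on the grid $M$ are the solutions of an ILP. The same holds for twins, where the two copies share their integer variables. We may also prescribe $\vw\vx'$ and $\vw\vx''$ in $\frac1M\Z$. These ILPs have entries at most $aM_0$. They have dual treedepth at most $2d$, as one sees by doubling every node of $F$. By Proposition~\ref{prop:known}(b) and \eqref{eq:negl}, they can be solved with $2^{\Oh(\kappa)}n_i^{1+o(1)}$ operations.

\begin{lemma}\label{lem:pieces}
Let $\vx\in X_i$ and twins $\vx',\vx''\in X_i$ lie on a grid $M\le M_0$. Let $\beta$ be a positive integer and $\mu\in[0,1]\cap\frac1\beta\Z$. Then $(1-\mu)\vx'+\mu\vx''-\vx$ is a sum of vectors $\vg$ on the grid $\beta M$, called \emph{pieces}, with $|\vw\vg|\le\Gamma$. Adding any subfamily of the pieces to $\vx$ gives a point of $X_i$.
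\end{lemma}
\begin{proof}
In the ILP for twins, without prescribed values, write $(\vx',\vx'')-(\vx,\vx)$ as a sum of Graver elements $(\vg',\vg'')$ in its orthant, and undo the scaling. Take the pieces $\vg=(1-\mu)\vg'+\mu\vg''$. Proposition~\ref{prop:known}(a) gives $|\vw\vg|\le\Gamma$. Adding any subfamily of the Graver elements to $(\vx,\vx)$ gives twins, and a convex combination of twins lies in $X_i$.\qed
\end{proof}

\begin{lemma}\label{lem:edge}
Let $P$ be a fibre of $X_i$, and let $\vx$ be a vertex of $P\cap\{\vy\mid\vw\vy=t\}$. Then $\vx$ is a convex combination of twins $\vx',\vx''$ on a grid $M\in\MM$, where either $\vx'=\vx''$ or $0<\vw\vx''-\vw\vx'\le\Gamma$.
\end{lemma}
\begin{proof}
If $\vx$ is a vertex of $P$, take $\vx'=\vx''=\vx$. Otherwise $\vx$ lies on an edge of $P$ along which $\vw$ is not constant. The ends of the edge are on a grid $M\in\MM$, and the edge is parallel to a circuit $\vg$ of the block. Since $\vg$ is primitive, the grid points cut the edge into steps $\vg/M$. Also $|\vw\vg|\le\Gamma$ by Proposition~\ref{prop:known}(a). Take the ends of a step that contains $\vx$.\qed
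\end{proof}

Define the value function of a block and its convex envelope by
\[
\phi_i(t)=\min\{\vc\vx\mid\vx\in X_i,\ \vw\vx=t\},\qquad\hat\phi_i(t)=\min\{\vc\vx\mid\vx\in\conv X_i,\ \vw\vx=t\}.
\]
The vertices of the polytope $\conv X_i$ are vertices of fibres. So $\hat\phi_i$ is convex and piecewise linear, and its breakpoints and the ends of its domain lie in $\frac1{L_2}\Z$.

\begin{lemma}\label{lem:oracle}
For rational $t$, the values $\phi_i(t)$ and $\hat\phi_i(t)$ and their minimizers can be computed with $2^{\Oh(\kappa)}n_i^{1+o(1)}$ operations. The minimizer for $\hat\phi_i(t)$ is returned as a convex combination of $\vx',\vx''\in X_i$ on a grid in $\MM$, with $\vw\vx'\le t\le\vw\vx''\le\vw\vx'+\Gamma$.
\end{lemma}
\begin{proof}
Enumerate all $M\in\MM$ and all $t',t''\in\frac1M\Z$ with $t'\le t\le t''\le t'+\Gamma$. Define $\mu$ by $t=(1-\mu)t'+\mu t''$, with $\mu=0$ if $t'=t''$. Minimize $(1-\mu)\vc\vx'+\mu\vc\vx''$ over the pairs on the grid $M$ with $\vw\vx'=t'$ and $\vw\vx''=t''$. For $\phi_i$, allow only twins. Every pair found gives a feasible point of that cost, so it remains to show that an optimum is found.

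For $\phi_i$ this is Lemma~\ref{lem:edge}. For $\hat\phi_i$, let $\tau$ be a subgradient at $t$. The face of $\conv X_i$ that minimizes $\vc-\tau\vw$ has vertices $\vx^-,\vx^+$ with $\vw\vx^-\le t\le\vw\vx^+$. Split $\vx^+-\vx^-$ into pieces by Lemma~\ref{lem:pieces}, with $\beta=1$ and both twins equal to $\vx^+$. Each piece has $(\vc-\tau\vw)\vg\ge0$, and these values sum to zero. So adding the pieces to $\vx^-$ one at a time never leaves the face. Two consecutive or equal points of this sequence enclose $t$, and they form the required pair.\qed
\end{proof}

\begin{lemma}\label{lem:start}
With $2^{\Oh(\kappa)}n^{1+o(1)}$ operations we can either detect infeasibility or find $\vx^0\in\prod_iX_i$ with the following properties. Each block of $\vx^0$ is on a grid in $\MM$, the point $\vx^0$ minimizes $\vc-\tau\vw$ over $\prod_iX_i$ for some $\tau$, and $|\vw\vx^0-b_0|\le\Gamma$.
\end{lemma}
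\begin{proof}
Compute the domain $[\alpha_i,\alpha_i']$ of each $\hat\phi_i$ by optimizing $\vw$ on the grids in $\MM$. If some domain is empty, or if $b_0\notin[\sum_i\alpha_i,\sum_i\alpha_i']$, the instance is infeasible.

Otherwise, the slopes of $\hat\phi_i$ on consecutive intervals of length $1/L_2$ form a sorted list. Since the bounds have been shrunk, these lists have total length $S\le2^{\Oh(\kappa)}n^2$. Select the $L_2(b_0-\sum_i\alpha_i)$ smallest slopes, taking a prefix of each list. The prefixes end at points $t_i$ with $\sum_it_i=b_0$. Any $\tau$ that separates the selected slopes from the others is a subgradient of every $\hat\phi_i$ at $t_i$.

The selection is standard (cf.~\cite{GM}). Keep an interval of candidates in each list. Take the median of their middle entries, weighted by the lengths of the intervals, and locate it in every list by binary search. Either it is the threshold, or a quarter of the candidates can be discarded. So each $\hat\phi_i$ is evaluated $\Oh(\log^2S)$ times.

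Now apply Lemma~\ref{lem:oracle} to each $\hat\phi_i(t_i)$. Each of $\vx',\vx''$ that has positive weight minimizes $\vc-\tau\vw$ over $X_i$. Go through the blocks, tracking the accumulated error $\sum(\vw\vx^{0,i}-t_i)$. If one point has weight $1$, take it as $\vx^{0,i}$. Otherwise take $\vx'$ if the error is positive, and $\vx''$ if not. The error stays in $[-\Gamma,\Gamma]$.\qed
\end{proof}

\begin{lemma}\label{lem:prox}
If the instance is feasible, then there are a positive integer $D\le L_2^2\Gamma$ and an optimum $\vx$ such that all $\vw\vx^i$ and $\vw\vx^{0,i}$ lie in $\frac1D\Z$, and $\sum_i|\vw\vx^i-\vw\vx^{0,i}|\le2D\Gamma^2$.
\end{lemma}
\begin{proof}
Let $\vx$ be an optimum that is a vertex of its fibre. This fibre is a product $\prod_iP_i$ of fibres of the blocks, cut by one hyperplane. So $\vx$ lies on a face of $\prod_iP_i$ of dimension at most one, and $\vx^i$ is a vertex of $P_i$ for all $i$ except possibly one index $j$. Thus $\vw\vx^i\in\frac1{L_2}\Z$ for $i\ne j$, and by the root row also for $i=j$.

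By Lemma~\ref{lem:edge}, $\vx^j=(1-\mu)\vx'+\mu\vx''$. If $\vx'=\vx''$, take $\mu=0$ and $\beta=1$. Otherwise $\mu=(\vw\vx^j-\vw\vx')/(\vw\vx''-\vw\vx')$ lies in $\frac1\beta\Z$ for the integer $\beta=L_2(\vw\vx''-\vw\vx')\le L_2\Gamma$. Put $D=\beta L_2$. Apply Lemma~\ref{lem:pieces} to $\vx^i-\vx^{0,i}$ in each block, with $M$ the least common multiple of the two grids involved. All pieces are on the grid $D$.

Every piece satisfies $(\vc-\tau\vw)\vg\ge0$ by the choice of $\vx^0$. Suppose that the values $\vw\vg$ sum to zero over a non-empty subfamily. Then this subfamily has non-negative cost, and removing it from $\vx$ leaves an optimum. Repeat until no such subfamily exists.

The remaining values $\vw\vg$ lie in $[-\Gamma,\Gamma]$, and so does their sum $b_0-\vw\vx^0$. Order them by taking a negative value when the current sum is non-negative and a positive one otherwise, for as long as both kinds remain. All prefix sums then lie in $[-\Gamma,\Gamma]\cap\frac1D\Z$, and they are distinct. So at most $2D\Gamma$ pieces remain.\qed
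\end{proof}

\begin{proof}[of Theorem~\ref{thm:main} for dual treedepth]
Compute $\vx^0$ and try all $D\le L_2^2\Gamma$. For each block and each $\delta\in\frac1D\Z$ with $|\delta|\le2D\Gamma^2$, compute $\phi_i(\vw\vx^{0,i}+\delta)$ by Lemma~\ref{lem:oracle}. Then choose one $\delta_i$ per block, at minimum total cost, subject to $\sum_i\delta_i=b_0-\vw\vx^0$ and to all prefix sums having absolute value at most $2D\Gamma^2$. This is a dynamic program with $\Oh(D^2\Gamma^2)=2^{\Oh(\kappa)}$ states per block. Every solution it finds is feasible, and by Lemma~\ref{lem:prox} an optimum is among them. The total number of operations is $2^{\Oh(\kappa)}n^{1+o(1)}$.\qed
\end{proof}

\section{Hardness Results}

\subsection{Instances of Extremal Fractionality}
The elimination process can be run backwards: every pivot at depth two can be simulated as a coefficient.

\begin{lemma}\label{lem:gadget}
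For each $q\in\Pi_2$ there are a positive divisor $\gamma$ of $L_3$, a system $G\vxi=\mathbf 0$ in $2^{d-2}$ variables with $\td_D(G)\le d-2$, and a linear form $f$, with the following properties. All coefficients of $G$ and $f$ are integers in $[-a,a]$. Every value of $\xi_1$ extends to exactly one solution $\vxi$. This solution satisfies $f(\vxi)=(q/\gamma)\xi_1$ and $\|\vxi\|_\infty\le K_2|\xi_1|$. If $q\le R_2$, we can take $\gamma=1$.
\end{lemma}
\begin{proof}
For $k=d,\dots,2$ and each non-zero $\vh\in H_k$ we build a matrix with $2^{d-k}$ columns and entries in $[-a,a]$. It has $k$ \emph{outer} rows, and \emph{inner} rows of dual treedepth at most $d-k$. The kernel of the inner rows is spanned by an integer vector $\vxi$ such that $\xi_1$ divides $L_{k+1}$ and $\|\vxi\|_\infty\le K_k$. The outer rows map $\vxi$ to $\vh$.

For $k=d$, take the single column $\vh$, no inner rows, and $\vxi=(1)$. Now let $\vh\wedge\vh'\ne\mathbf 0$ with $\vh,\vh'\in H_k$. Both vectors are non-zero. Since $\vh\wedge\vh'=(-\vh')\wedge\vh$, we may assume that $h'_k\ne0$. Place the two matrices side by side, sharing the outer rows and keeping the inner rows separate. Then declare the $k$-th outer row to be inner, which raises the dual treedepth by at most one. The new kernel is spanned by $(h'_k\vxi,-h_k\vxi')$. Its first entry divides $L_k$, and the remaining outer rows map it to $\vh\wedge\vh'$.

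Finally, take $\vh\in H_2$ with $h_2=q$. Let $G$ consist of the inner rows, let $f$ be the second outer row, and let $\gamma=\xi_1$, negating the first column if $\xi_1<0$. If $q\le R_2$, start from $\vh=(0,q)$ and use \eqref{eq:digits} at every step. Then $h'_k=1$ throughout, so $\gamma=1$.\qed
\end{proof}

We call this system a \emph{$q$-gadget} on the variable $\xi_1$. Its other variables are new and continuous. We give them bounds $\pm(2\kappa)^{\Oh(1)}$, large enough for the solutions described below.

Let $\PP$ be the set of primes $p>2\kappa^{4/5}$ that divide $\lambda_2$. By Lemma~\ref{lem:est}, a product of two such primes, equal or not, exceeds $K_2=2K_3^2$. So every pivot in $\Pi_2$ has at most one prime factor in $\PP$, counted with multiplicity. Each smaller prime contributes a factor of at most $K_2$ to $\lambda_2$. Hence
\begin{equation}\label{eq:primes}
\sum_{p\in\PP}\log p\ge\kappa-1-2\kappa^{4/5}\log K_2=\kappa-\Oh(\kappa^{9/10}).
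\end{equation}
For each $p\in\PP$ fix a pivot $q_p\in\Pi_2$ divisible by $p$, and put $\omega_p=\gamma/q_p$ with $\gamma$ from Lemma~\ref{lem:gadget}. A $q_p$-gadget on a variable $y$ lets us use the term $y/\omega_p$ in a row or in the objective. All prime factors of $L_3$ are at most $K_3<p$. So $p$ divides the denominator of $\omega_p$, and of no other $\omega_{p'}$. Consequently, for integers $m_p$,
\begin{equation}\label{eq:indep}
\text{the denominator of }\sum_{p\in\PP}m_p\omega_p\text{ is divisible by every $p\in\PP$ with $p\nmid m_p$.}
\end{equation}

\begin{proof}[of Theorem~\ref{thm:frac}]
The upper bounds are \eqref{eq:fracupper}. For $\Phi_P$, use a bidiagonal system as in~\cite{BKO}, namely $ax_1=1$ and $ax_{j+1}=x_j$ for $1\le j<2^d-1$. Its primal graph is a path of treedepth $d$, and its last variable equals $a^{-(2^d-1)}$.

For $\Phi_D$, take for each $p\in\PP$ a continuous variable $y_p$ with a $q_p$-gadget and the row $y_p/\omega_p=1$. Add the root row $x_0=\sum_py_p$. The dual treedepth is at most $d$. The unique solution has $x_0=\sum_p\omega_p$, whose denominator is at least $2^{\kappa-\Oh(\kappa^{9/10})}$ by \eqref{eq:primes} and \eqref{eq:indep}. The last statement of the theorem follows from \eqref{eq:kappa}.\qed
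\end{proof}

\subsection{The Limits of the Parameter Dependence}
By \eqref{eq:indep}, a single row can enforce one equation for each prime in $\PP$, and this equation can carry $\Omega(\log\kappa)$ bits. The difficulty is that a variable must take part in two equations, while no pivot is divisible by two primes of $\PP$.

\begin{lemma}\label{lem:reduction}
Let $\kappa=\kappa(a,d)$ exceed a suitable absolute constant. A $3$-CNF formula with $N\le\kappa/40$ clauses can be transformed in time $2^{\Oh(\log^2\kappa)}$ into an instance of \eqref{MILP} of size $\kappa^{\Oh(1)}$ with $\|A\|_\infty\le a$ and $\td_D(A)\le d$. The instance has optimum $0$ if and only if the formula is satisfiable.
\end{lemma}
\begin{proof}
\emph{Step 1: a sparse $0/1$ system.}
For a propositional variable with $k$ occurrences, take binary variables $o_1,\dots,o_k$ and $c_0,\dots,c_k$ with the equations $o_j+c_{j-1}=2c_j$ for $1\le j\le k$. These force all of them to be equal. For a clause, require that the sum of its literals, each of the form $o_j$ or $1-o_j$, equals $1$ plus the sum of two new binary variables.

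This system has at most $4N$ equations and is solvable exactly when the formula is satisfiable. Every variable occurs in at most two equations, and the absolute values of its coefficients sum to at most $3$. At every $0/1$ point, the two sides of each equation differ by at most $3$.

\smallskip\noindent
\emph{Step 2: one equation per prime.}
Let $\ell=\lfloor\log_4(\sqrt\kappa/2)\rfloor$. By Lemma~\ref{lem:est}, $4^\ell\le\sqrt\kappa/2\le K_3\le R_2$, and $4^\ell<p$ for all $p\in\PP$. By \eqref{eq:primes} and $K_2\le2\kappa^2$, we have $\ell|\PP|\ge(\frac18-o(1))\kappa\ge4N$.

Assign at most $\ell$ equations to each $p\in\PP$, and add them with the weights $1,4,\dots,4^{\ell-1}$. Call the result $E_p\vz=t_p$. At a $0/1$ point we have $|E_p\vz-t_p|<4^\ell<p$. Moreover, $E_p\vz=t_p$ holds only if all the equations assigned to $p$ hold, as one sees by reducing the first non-zero difference modulo $4$.

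The two occurrences of a variable $z$ now contribute $\sigma rz$ to some $E_p\vz$ and $\sigma'r'z$ to some $E_{p'}\vz$. Here $\sigma,\sigma'\in\{\pm1\}$, the numbers $r,r'$ are positive integers, and $p=p'$ is allowed. If $z$ occurs only once, put $\sigma'=0$, $r'=1$ and $p'=p$. In both cases $r+r'\le4^\ell\le R_2$. The symbols $p,p',\sigma,\sigma',r,r'$ all depend on $z$.

\smallskip\noindent
\emph{Step 3: the MILP.}
For each binary variable $z$ we create a block. It contains $z$ with an $(r+r')$-gadget that has $\gamma=1$. It also contains continuous variables $y,y'\ge0$, with a $q_p$-gadget and a $q_{p'}$-gadget respectively. Its top row is
\begin{equation}\label{eq:block}
\frac y{\omega_p}-\frac{y'}{\omega_{p'}}-(r+r')z=-r',
\end{equation}
where the three terms are expressed by the forms $f$ of the gadgets. For each $p\in\PP$ we create a block with a continuous variable $\hat y_p$, a $q_p$-gadget, and the row
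\[
\frac{\hat y_p}{\omega_p}=t_p-\sum_{z\,:\,p'(z)=p}\sigma'r'.
\]
The root row and the objective are
\[
\sum_z(\sigma y-\sigma'y')-\sum_{p\in\PP}\hat y_p=0\qquad\text{and}\qquad\min\sum_z\Big(\frac y{\omega_p}-rz\Big).
\]
All matrix entries lie in $[-a,a]$, and all data are integers of size $\kappa^{\Oh(1)}$. Deleting the root row and then the top row of each block leaves disjoint gadgets, so $\td_D(A)\le d$. The construction time is dominated by computing the sets $H_k$.

\smallskip\noindent
\emph{Step 4: correctness.}
Row~\eqref{eq:block} says that
\[
\frac y{\omega_p}-rz=\frac{y'}{\omega_{p'}}-r'(1-z).
\]
This common value is non-negative, because $y,y'\ge0$ and one of $z$ and $1-z$ is zero. So the objective is non-negative. It equals $0$ exactly when $y=\omega_prz$ and $y'=\omega_{p'}r'(1-z)$ in every block. For these values the root row becomes
\[
\sum_{p\in\PP}\omega_p\,(E_p\vz-t_p)=0 .
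\]
By \eqref{eq:indep} and $|E_p\vz-t_p|<p$, this holds if and only if $E_p\vz=t_p$ for all $p$. That in turn holds if and only if $\vz$ solves the system of Step 1.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:lower}]
By the ETH and the sparsification lemma~\cite{IPZ}, there is $\epsilon_0>0$ such that $3$-SAT with $N$ clauses cannot be solved in time $\Oh(2^{\epsilon_0N})$.

Fix $d$. Given a formula with $N$ clauses, take the least $a$ with $(2a)^{2^{d-2}}\ge80N$. For large $N$ we have $(2a)^{2^{d-2}}\le81N$, and $40N\le\kappa\le81N$ by \eqref{eq:kappa}. By Lemma~\ref{lem:reduction}, an algorithm as in the theorem decides the formula in time $2^{81\epsilon N+o(N)}$. This is impossible for $\epsilon=\epsilon_0/100$.

For the second statement, let $a=1$ and take the least $d$ with $2^{2^{d-3}}\ge40N$. Then $2^d=\Oh(\log N)$. Since $R_{d-1}=2$, Lemma~\ref{lem:est}(b) gives $40N\le R_2\le\kappa\le N^{\Oh(1)}$. An algorithm with running time $2^{2^{o(2^d)}}\poly(|I|)$ would thus decide the formula in time $2^{N^{o(1)}}$.\qed
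\end{proof}

\begin{proof}[of Corollary~\ref{cor:nfold}]
These matrices have dual treedepth at most $2$, so the upper bounds follow from Theorem~\ref{thm:main} and Proposition~\ref{prop:known}(b). For $d=2$, a gadget is a single variable with no rows. Each block in Lemma~\ref{lem:reduction} then has one row and at most three columns, and we pad it with zero columns. The lower bound follows as in Theorem~\ref{thm:lower}.\qed
\end{proof}

\begin{remark}
For fixed $a$, the value $\kappa(a,d)$ jumps when $d$ increases by one, so Lemma~\ref{lem:reduction} is tight only for a sparse set of formula sizes. This is why the second statement of Theorem~\ref{thm:lower} is weaker than the first. Suppose that the ETH holds in the stronger form in which every algorithm needs time $2^{\epsilon_0N}$ for \emph{all} large $N$. Then the lemma excludes time $2^{o(\kappa)}\poly(|I|)$ along every computable sequence of pairs $(a,d)$ with $\kappa\to\infty$, provided the $k$-th pair can be found in time $2^{o(\kappa)}$.
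\end{remark}

\end{document}
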